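\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill\rule{1.5ex}{1.5ex}\\[2mm]}

\begin{document}
\title{Ramsey graphs from inner products over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove lower bounds on the Ramsey numbers $r(s,Cs)$ for fixed $C>1$. The graphs are those of Brada\v{c}, in which vertices carry latent vectors over $\F_q$ and edges record orthogonality. For every prime power $q$ we find the exact exponent of the expected number of large independent sets. The resulting bound is exponentially larger than Brada\v{c}'s binary bound when $C\ge 2.82$, and exponentially larger than the random coloring bound for every $C>1$. For instance, $r(s,4s)\ge 2.06^s$ for large $s$, whereas those two bounds have bases $1.83$ and $1.91$. We also deduce that random graphs are not extremal in Erd\H{o}s's problem on the ratio of chromatic number to clique number: the constant $1/4$ in his lower bound can be replaced by $8/27$. Neither problem is resolved here.
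\end{abstract}

\section{Introduction}

How large can a graph be if it has neither a large clique nor a large independent set? The Ramsey number $r(s,k)$ is the least $n$ such that every graph on $n$ vertices has a clique of size $s$ or an independent set of size $k$. We are interested in the proportional regime, where $k=Cs$ for a fixed $C>1$ and $s\to\infty$. Here $r(s,k)$ grows exponentially, and the question is to find the base. Throughout, $\log$ is the binary logarithm and $Cs$ is rounded up.

\medskip

The benchmark is the random graph $G(n,p)$. Let $p_C\in(0,1/2)$ be the solution of $p=(1-p)^C$. The argument of Erd\H{o}s \cite{Erd47} gives
\begin{equation}\label{eq:erdos}
r(s,Cs)\ \ge\ \big(p_C^{-1/2}-o(1)\big)^s .
\end{equation}

\medskip

The competing model, due to Brada\v{c} \cite{Bra26}, has a latent geometry. Fix a prime power $q$ and a dimension $d$, and write $\ip{x}{y}=\sum_i x_iy_i$ on $\F_q^d$. Give each vertex $i\in[n]$ an independent label $(x_i,y_i)$, uniform among the pairs with $\ip{x}{y}\neq0$. Two vertices $i<j$ are adjacent if $\ip{x_i}{y_j}=0$. We call this graph $\Gamma(n,q,d)$. Its edge density is close to $1/q$, and linear algebra forbids cliques of size $d+1$ however large $n$ is. So only the independent sets have to be controlled.

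\medskip

Over $\F_2$ the non-edge conditions are linear equations. Over larger fields they are not, and one uses the container method, which loses constant factors in the exponent. Such losses do little harm when $q\to\infty$. For a fixed $C$, however, the useful fields are small, and the losses can exceed the whole gain over \eqref{eq:erdos}. The point of this paper is that the count can be carried out with no loss in the exponent, for every $q$.

\subsection{Related work}

The first exponential improvement of \eqref{eq:erdos} was obtained by Ma, Shen and Xie \cite{MSX25}, using random geometric graphs on a high-dimensional sphere. Hunter, Milojevi\'c and Sudakov \cite{HMS25} and Lin and Niu \cite{LN26} simplified and sharpened it. Their gain in the base has order $(C-1)^2$ near the diagonal, and for large $C$ the base remains $C^{1/2+o(1)}$. We do not attempt a numerical comparison with these results at a fixed $C$.

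\medskip

The closest work is that of Brada\v{c} \cite{Bra26}. Besides determining $r(s,k)$ up to logarithmic factors for fixed $s$, he proved that
\begin{equation}\label{eq:bradac}
r(s,Cs)\ \ge\ 2^{(1-\frac1{2C})s}
\end{equation}
for large $s$, and that $r(s,Cs)\ge C^{(1-\delta)s}$ once $C$ and $s$ are large in terms of $\delta$. These bounds improve on \cite{MSX25} for $C$ near $1$ and for sufficiently large $C$. The preprint \cite{Off26} refines the analysis over sufficiently large fields, with unspecified absolute constants, and we claim no improvement on it as $C\to\infty$. Our concern is the range in between. The construction and the clique bound below are Brada\v{c}'s. Our count refines an argument of Alon and R\"odl \cite{AR05}, which he also uses.

\medskip

A related quantity is $f(n)$, the maximum of $\chi(G)/\omega(G)$ over graphs on $n$ vertices. Erd\H{o}s \cite{Erd67} proved that
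\[
\Big(\frac14-o(1)\Big)\frac{n}{\log^2n}\ \le\ f(n)\ \le\ (4+o(1))\frac n{\log^2 n},
\]
and asked whether $f(n)\log^2n/n$ converges. His lower bound is the value attained by $G(n,1/2)$. Araujo, Filipe and Miyazaki \cite{AFM25} related the problem to off-diagonal Ramsey numbers and lowered the constant $4$ to $3.72$.

\subsection{Contributions and content of the paper}

For a prime power $q$, put
\[
C_q=\frac{\log q}{\log\frac q{q-1}} .
\]
This is the ratio at which the best random graph has density $1/q$. Thus $C_2=1$, $C_3\approx2.71$ and $C_4\approx4.82$. Define
\[
b(C)=\max_q\ q^{\,1-\frac{C_q}{2C}},
\]
where $q$ ranges over the prime powers. The maximum exists because $C_q\to\infty$.

\begin{theorem}\label{th:main}
\begin{enumerate}[(a)]
\item For every $C>1$ we have $r(s,Cs)\ge(b(C)-o(1))^s$.
\item For every $C>1$ we have $b(C)>p_C^{-1/2}$. For every $C\ge2.82$ we also have $b(C)>2^{1-\frac1{2C}}$.
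\item We have $f(n)\ge\big(\frac8{27}-o(1)\big)\,n/\log^2n$.
\end{enumerate}
\end{theorem}

In particular, parts (a) and (b) give an algebraic proof of the theorem of Ma, Shen and Xie for all $C>1$, with an explicit gain. Some values, rounded to two decimals, are as follows.
\[
\begin{array}{l|ccccccc}
C&2&3&4&5&10&20&100\\\hline
\text{base in \eqref{eq:erdos}}&1.62&1.77&1.91&2.02&2.46&3.07&5.47\\
\text{base in \eqref{eq:bradac}}&1.68&1.78&1.83&1.87&1.93&1.97&1.99\\
b(C)&1.68&1.83&2.07&2.23&2.86&3.79&8.82\\
\text{best }q&2&3&3&3&4&7&16
\end{array}
\]

These results are partial. We do not find the true base for any $C$, we obtain nothing new on the diagonal, and we do not decide whether Erd\H{o}s's limit exists. The new part of (a) is the case $q\ge3$. Part (c) needs only $q=2$, so it also follows from \eqref{eq:bradac}. We have not seen this consequence recorded.

\medskip

Part (a) is the case $k=Cs$ of the following bound, which holds for all values of the parameters.

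\begin{theorem}\label{th:general}
For every prime power $q$ and all integers $s,k\ge2$,
\[
r(s,k)\ >\ \frac{k}{100\,s^2q^3}\ q^{\,s-\frac{C_qs^2}{2k}} .
\]
\end{theorem}

To prove it, we reveal an independent set one vertex at a time and follow the set $B$ of vectors that can still serve as the next $y$. A typical $x$ removes a $1/q$ fraction of $B$. An atypical $x$ may remove less, but it is so unlikely that the step has probability about $q^{-d}$, whatever the size of $B$. There are two differences from the usual container count. We call a step typical only if it achieves almost the full expected decrease, and we charge each typical step for the current density of $B$. Together these make the estimate tight in the exponent.

\medskip

The estimate is proved in Section~\ref{sec:estimates}, and Theorem~\ref{th:general} in Section~\ref{sec:general}. Sections~\ref{sec:compare} and~\ref{sec:ratio} contain the proofs of parts (b) and (c) of Theorem~\ref{th:main}.

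\section{Estimates for the probability of an independent set}\label{sec:estimates}

Let $X_1,Y_1,\dots,X_k,Y_k$ be independent uniform vectors in $\F_q^d$, where $d\ge1$, and consider the event
\[
E_k=\big\{\ip{X_i}{Y_j}\ne0\ \text{ for all }1\le i\le j\le k\big\}.
\]
It says that the $k$ pairs are admissible labels and that they span no edge. The probability that one pair is admissible is
\[
\pi=(1-q^{-1})(1-q^{-d})\ \ge\ \tfrac14 .
\]

\begin{lemma}\label{lem:main}
With $s=d+1$, we have
\begin{equation}\label{eq:upper}
\P(E_k)\ \le\ (8s^2q^3)^k\ q^{-sk+C_qs^2/2}.
\end{equation}
Moreover, if $q$ and $C>C_q$ are fixed and $k=Cs$, then
\begin{equation}\label{eq:lower}
\P(E_k)\ \ge\ q^{-sk+C_qs^2/2-O(s)}.
\end{equation}
\end{lemma}

We first record a standard second moment bound on how few points of a set can lie in a random hyperplane.

\begin{lemma}\label{lem:variance}
Let $B\subseteq\F_q^d\setminus\{0\}$ be nonempty, let $X$ be uniform in $\F_q^d$, and let $N$ be the number of $y\in B$ with $\ip Xy=0$. For every $\eps>0$,
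\[
\P\Big(N<(1-\eps)\frac{|B|}q\Big)\ \le\ \frac{q^2}{\eps^2|B|}.
\]
\end{lemma}

\begin{proof}
For $y\neq0$ consider the centered indicator $\xi_y=\mathbf 1\{\ip Xy=0\}-1/q$. It has mean zero and variance $(q-1)/q^2$. If $y$ and $y'$ are not proportional, then $(\ip Xy,\ip X{y'})$ is uniform on $\F_q^2$, so $\E\,\xi_y\xi_{y'}=0$. If they are proportional, then $\xi_y=\xi_{y'}$. Each $y$ is proportional to at most $q-1$ elements of $B$, itself included. Hence
\[
\E\Big(N-\frac{|B|}q\Big)^2=\E\Big(\sum_{y\in B}\xi_y\Big)^2\le|B|\,\frac{(q-1)^2}{q^2}\le|B|,
\]
and Chebyshev's inequality applies.
\end{proof}

\begin{proof}\textbf{of Lemma~\ref{lem:main}}
We begin with \eqref{eq:upper}. Set
\[
\eps=\frac1{2s},\qquad \rho=1-\frac{1-\eps}q,\qquad \theta=\frac{q^2}{\eps^2q^d}=4s^2q^{3-s}.
\]
The right side of \eqref{eq:upper} equals $(2\theta)^kq^{C_qs^2/2}$, so we may assume that $\theta<1$.

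\medskip

Let $B_0=\F_q^d\setminus\{0\}$, and for $j\geq1$ let
\[
B_j=\{y\in B_{j-1}:\ip{X_j}y\ne0\}.
\]
Write $\beta_j=|B_j|/q^d$. The event $E_k$ holds exactly when $Y_j\in B_j$ for every $j\in[k]$. Conditioning on $X_1,\dots,X_k$ gives
\begin{equation}\label{eq:product}
\P(E_k)=\E\prod_{j=1}^k\beta_j\ \le\ \E\prod_{j=1}^k\beta_{j-1}.
\end{equation}

Call step $j$ \emph{typical} if $\beta_j\le\rho\beta_{j-1}$, and let $I_j$ be the indicator that it is not typical. If $I_j=1$, then $B_{j-1}$ is nonempty and fewer than $(1-\eps)|B_{j-1}|/q$ of its elements are orthogonal to $X_j$. So Lemma~\ref{lem:variance} gives
\begin{equation}\label{eq:atypical}
\E\big[\beta_{j-1}I_j\ \big|\ X_1,\dots,X_{j-1}\big]\ \le\ \theta .
\end{equation}
Note that the size of $B_{j-1}$ has cancelled.

\medskip

Fix $S\subseteq[k]$ with $|S|=m$, and let $F_S$ be the event that $S$ is exactly the set of typical steps. The sequence $(\beta_j)$ is nonincreasing and $\beta_0\le1$. So on $F_S$, the $i$th smallest element $j$ of $S$ satisfies $\beta_{j-1}\le\rho^{i-1}$. Therefore
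\[
\mathbf 1_{F_S}\prod_{j=1}^k\beta_{j-1}\ \le\ \rho^{\binom m2}\prod_{j\notin S}\beta_{j-1}I_j .
\]
The factor $\beta_{j-1}I_j$ depends only on $X_1,\dots,X_j$. We may thus apply \eqref{eq:atypical} to the indices $j\notin S$ in decreasing order, and the right side has expectation at most $\rho^{\binom m2}\theta^{k-m}$. Summing over $S$ in \eqref{eq:product}, we obtain
\begin{equation}\label{eq:max}
\P(E_k)\ \le\ (2\theta)^k\max_{0\le m\le k}\rho^{\binom m2}\theta^{-m}.
\end{equation}

It remains to bound the maximum. Let $a=\log(1/\rho)$ and $h=\log(1/\theta)$, both positive. Completing the square gives
\[
\log\Big(\rho^{\binom m2}\theta^{-m}\Big)=\Big(h+\frac a2\Big)m-\frac a2m^2\ \le\ \frac{(h+a/2)^2}{2a}.
\]
Since $a\le1$ and $h\le(d-2)\log q$, we have $h+a/2\le d\log q$. To bound $a$ from below, put $z=1/(q-1)\in(0,1]$, so that $1/\rho=(1+z)/(1+\eps z)$. We have $\log(1+\eps z)\le2\eps z\le2\eps\log(1+z)$, and so
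\[
a\ \ge\ (1-2\eps)\log(1+z)=\frac ds\cdot\frac{\log q}{C_q}.
\]
Consequently
\[
\frac{(h+a/2)^2}{2a}\ \le\ \frac{C_q\,ds}2\log q\ \le\ \frac{C_qs^2}2\log q .
\]
Together with \eqref{eq:max}, this proves \eqref{eq:upper}.

\medskip

For \eqref{eq:lower} we use the following theorem of Conlon, Fox and Sudakov \cite{CFS10}. Suppose that a bipartite graph $H$ has a vertex adjacent to the whole of the other part. Then a uniformly random map from $V(H)$ to a graph of edge density $\pi$ is a homomorphism with probability at least $\pi^{e(H)}$. Here the density is the fraction of ordered pairs that are adjacent, and loops are allowed. We apply this to the relation $\ip xy\neq0$ on $\F_q^d$.

Let $m=\lfloor C_qd\rfloor$, so that $m<k$. The event $Y_{m+1}=\dots=Y_k$ has probability $q^{-d(k-m-1)}$. Given this event, $E_k$ asks that $\ip{X_i}{Y_j}\ne0$ for $i\le j\le m$, and that $\ip{X_i}{Y_k}\ne0$ for all $i\le k$. These conditions form a bipartite graph with $\binom{m+1}2+k$ edges, in which $Y_k$ is adjacent to every $X_i$. Hence
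\[
\P(E_k)\ \ge\ q^{-d(k-m-1)}\,\pi^{\binom{m+1}2+k}.
\]
Since $\pi=q^{-1/C_q}(1-q^{-d})$ and $m=C_qs+O(1)$, the right side equals
\[
q^{-sk+C_qs^2-C_qs^2/2-O(s)},
\]
which is \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem~\ref{th:general}}\label{sec:general}

Let $N$ be the right side of the inequality in Theorem~\ref{th:general}, and put $n=\lfloor N\rfloor$ and $d=s-1$. We may assume that $n\ge1$. We show that with positive probability $\Gamma(n,q,d)$ has no clique of size $s$ and no independent set of size $k$.

\subsection{Cliques}

This is the argument of \cite{Bra26}. Suppose that $i_1<\dots<i_s$ form a clique, and consider the $s\times s$ matrix with entries $\ip{x_{i_u}}{y_{i_v}}$. It vanishes above the diagonal, by the definition of an edge. Its diagonal entries are nonzero, because the labels are admissible. So it has rank $s$. But it is the product of an $s\times d$ matrix and a $d\times s$ matrix, so its rank is at most $d=s-1$. This contradiction shows that there is never a clique of size $s$.

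\subsection{Independent sets}

The labels of $k$ given vertices are distributed as $(X_i,Y_i)_{i\le k}$, conditioned on $\ip{X_i}{Y_i}\ne0$ for all $i$. These vertices therefore form an independent set with probability $\P(E_k)/\pi^k\le4^k\,\P(E_k)$. By \eqref{eq:upper}, the expected number of independent sets of size $k$ is at most
\[
\Big(\frac{en}k\Big)^k4^k\,(8s^2q^3)^k\,q^{-sk+C_qs^2/2}\ \le\ \Big(\frac{32e}{100}\Big)^k\ <\ 1 .
\]

\subsection{Concluding the proof}

Some choice of labels gives a graph on $n$ vertices with no clique of size $s$ and no independent set of size $k$. Hence $r(s,k)\ge n+1>N$, which proves Theorem~\ref{th:general}. Fixing $q$ and taking $k=Cs$ gives
\begin{equation}\label{eq:asymptotic}
\log r(s,Cs)\ \ge\ \Big(1-\frac{C_q}{2C}\Big)s\log q-O(\log s),
\end{equation}
and Theorem~\ref{th:main}(a) follows.

\medskip

By \eqref{eq:lower}, when $C>C_q$ the expected number of independent sets of size $Cs$ becomes large as soon as $\log n$ exceeds the main term of \eqref{eq:asymptotic} by a sufficiently large multiple of $\log s$. So a better exponent from $\Gamma(n,q,s-1)$ cannot come from the expected number of these sets alone.

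\section{Comparison with the random graph}\label{sec:compare}

In this section we prove Theorem~\ref{th:main}(b). At $C=C_q$, the bound \eqref{eq:asymptotic} and the bound \eqref{eq:erdos} both have base $\sqrt q$. We show that the former is strictly larger from there until the next prime power takes over.

\medskip

Fix $C>1$, write $p=p_C$, and let $q$ be the largest prime power smaller than $1/p$. It exists because $p<1/2$. Define $u>0$ by $p=q^{-1-u}$. If $q=2$, then $1/p\le3$. If $q\ge3$, then $1/p\le2q$, since the interval $(q,2q]$ contains a power of two. Thus $0<u\le u_q$, where
\[
u_2=\log\frac32,\qquad u_q=\frac1{\log q}\quad(q\ge3).
\]
From $p=(1-p)^C$ we get
\[
\frac{C_q}C=\frac{g(u)}{1+u},\qquad\text{where}\qquad
g(u)=\frac{\ln(1-q^{-1-u})}{\ln(1-q^{-1})}=\frac{\sum_{j\ge1}q^{-j(1+u)}/j}{\sum_{j\ge1}q^{-j}/j}.
\]
We want to show that $q^{1-C_q/(2C)}>p^{-1/2}=q^{(1+u)/2}$. This is equivalent to
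\begin{equation}\label{eq:convex}
g(u)+u^2-1<0 .
\end{equation}
The series shows that $g$ is convex, that $g(0)=1$, and that $g(u)\le q^{-u}$ for $u\ge0$. The left side of \eqref{eq:convex} is therefore convex and vanishes at $0$. So it suffices to check \eqref{eq:convex} at $u=u_q$.

For $q=2$ we have $g(u_2)=\log(3/2)=u_2<0.6$, and $0.6+0.6^2<1$. For $q\ge3$ we have $g(u_q)\le q^{-u_q}=1/2$ and $u_q^2\le(\log3)^{-2}<0.4$. Hence \eqref{eq:convex} holds in both cases, and $b(C)>p_C^{-1/2}$.

\medskip

Finally, $3^{1-C_3/(2C)}>2^{1-1/(2C)}$ holds exactly when
\[
C>\frac{C_3\log3-1}{2\log(3/2)}=2.815\ldots,
\]
which gives the second assertion of (b).

\section{Chromatic number versus clique number}\label{sec:ratio}

We now prove Theorem~\ref{th:main}(c). Taking $q=2$ and $C=3/2$ in \eqref{eq:asymptotic} gives $\log r(s,3s/2)\ge2s/3-O(\log s)$. Given $n$, we can thus choose $s=(3/2+o(1))\log n$ with $r(s,3s/2)>n$. So there is a graph $G$ on $n$ vertices with
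\[
\omega(G)\le\Big(\frac32+o(1)\Big)\log n\qquad\text{and}\qquad\alpha(G)\le\Big(\frac94+o(1)\Big)\log n .
\]
Since $\chi(G)\ge n/\alpha(G)$, we conclude that
\[
f(n)\ \ge\ \frac n{\alpha(G)\,\omega(G)}\ \ge\ \Big(\frac8{27}-o(1)\Big)\frac n{\log^2n}.
\]

\medskip

No other choice of parameters in \eqref{eq:asymptotic} does better. A pair $(q,C)$ with $C>C_q/2$ gives the constant
\[
\frac{\log^2q}C\Big(1-\frac{C_q}{2C}\Big)^2 .
\]
This is largest at $C=3C_q/2$, where it equals $\frac8{27}\log q\,\log\frac q{q-1}$. The product of the two logarithms is $1$ for $q=2$ and less than $0.93$ for $q=3$. For $q\ge4$ it is at most $\log e\cdot\log q/(q-1)$, which is less than $1$.

\medskip

The binary bound also has a consequence for the diagonal conjecture (see \cite{LRX19}), which asserts that $r(s-1,k+1)\le r(s,k)$ for $3\le s\le k$. That conjecture implies $r(m,m)\ge r(s,k)$ whenever $s+k=2m$ and $s,k\ge2$. Taking $k/s\to(1+\sqrt3)/2$ in \eqref{eq:asymptotic} with $q=2$ would then give
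\[
\log r(m,m)\ \ge\ (4-2\sqrt3-o(1))\,m,\qquad 4-2\sqrt3=0.535\ldots
\]
So either the diagonal conjecture is false, or Erd\H{o}s's exponent $1/2$ for the diagonal Ramsey numbers is not optimal.

\end{document}
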